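\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem*{Example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hM}{\widehat M}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\hmu}{\widehat\mu_\Phi}
\newcommand{\tH}{\widetilde H}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\textbf{A short proof of rapid mixing for compact group extensions of hyperbolic flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pollicott and Zhang proved that a compact group extension of a hyperbolic flow mixes faster than any polynomial, for every Gibbs measure, under Diophantine conditions on the Brin group and on the base flow. We give a short proof of this theorem. Pythagoras' theorem and the pigeonhole principle give decay at some small polynomial rate, and each further derivative of the observable allows the same gain to be made again. The proof needs no Laplace transform and no spectral estimate for twisted transfer operators, and it treats the base flow at the same time.
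\end{abstract}

\tableofcontents

\section{Introduction}

The speed of mixing of a hyperbolic flow is a delicate matter, because nothing is expanded or contracted along the orbits. Correlations may decay arbitrarily slowly \cite{Pol85}. Dolgopyat showed that they decay faster than any polynomial if the periods satisfy a Diophantine condition, or if the flow is Anosov and jointly non-integrable \cite{Dol98a,Dol98b}. He later treated compact group extensions of hyperbolic diffeomorphisms \cite{Dol02}. The corresponding theorem for extensions of flows is due to Pollicott and Zhang \cite{PZ}, and our purpose is to prove it by a direct argument.

Let $g_t:\Lambda\to\Lambda\subset M$ be a $C^\infty$ hyperbolic flow, and let $\mu_\Phi$ be the Gibbs measure of a H\"older potential $\Phi$. Let $G$ be a compact connected Lie group and $\varrho:\hM\to M$ a smooth principal $G$-bundle. We consider a $C^\infty$ flow $f_t$ which, on $\hL=\varrho^{-1}(\Lambda)$, covers $g_t$ and commutes with $G$. It preserves the local product $\hmu$ of $\mu_\Phi$ and Haar measure.

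\begin{Definition}
The \emph{correlation function} of $E,F:\hM\to\mathbb C$ is
$$\rho_{E,F}(t)=\int E\circ f_t\cdot\overline F\,d\hmu-\int E\,d\hmu\int\overline F\,d\hmu .$$
The flow is \emph{rapidly mixing} if to each $n$ there correspond $k$ and $C$ such that $|\rho_{E,F}(t)|\le C\|E\|_{C^k}\|F\|_{C^k}t^{-n}$ for all $E,F\in C^k(\hM)$ and $t>0$.
\end{Definition}

An extension cannot mix faster than its base, so some condition on $g_t$ is needed. Any one of the following will do. The standing assumption of \cite{PZ} is that (B1) or (B2) holds.
\begin{itemize}
\item[(B1)] There are closed orbits with periods $\ell_1,\ell_2,\ell_3$ such that $(\ell_1-\ell_2)/(\ell_2-\ell_3)$ is a Diophantine number.
\item[(B2)] The flow $g_t$ is Anosov and $E^s\oplus E^u$ is not integrable.
\item[(B3)] The flow $g_t$ is rapidly mixing with respect to $\mu_\Phi$.
\end{itemize}
The condition on the extension concerns the Brin group $H\subset G$, which records the holonomies of closed paths made of stable and unstable segments.

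\begin{Theorem}[\cite{PZ}, Theorem 1]\label{thm:ss}
Suppose that $g_t$ satisfies one of {\rm(B1)--(B3)}. If $G$ is semi-simple and $\overline H=G$, then $f_t$ is rapidly mixing with respect to $\hmu$.
\end{Theorem}

We also prove the general form of this result, in which $G$ is arbitrary and $H$ contains a finite Diophantine set. It is Theorem \ref{thm:dio} below. The equidistribution of holonomies, which is a separate topic of \cite{PZ}, is not considered here.

\begin{Example}
The frame flow of a closed oriented negatively curved manifold of dimension $d\ge4$ is an $SO(d-1)$-extension of the geodesic flow, and the latter satisfies {\rm(B2)}. The Brin group is dense when $d\neq7$ is odd \cite{BG80}, and under pinching conditions in the other dimensions \cite{CLMS}. Theorem \ref{thm:ss} applies in these cases.
\end{Example}

Equivariant observables had been treated earlier in \cite{FMNT}. Ceki\'c and Lefeuvre \cite{CL} independently proved rapid mixing for extensions of volume-preserving Anosov flows, by developing a semiclassical calculus on principal bundles. Zhang \cite{Zha} gave a criterion for torus extensions in terms of closed orbits, and Siddiqi \cite{Sid} obtained exponential mixing under stronger hypotheses. These proofs decompose observables into representations of $G$ and estimate a twisted transfer operator or a resolvent. The same kind of estimate underlies the known results for the base flow, which are surveyed in \cite{Mel18}.

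Our argument takes place in the time domain. It regards the flow and the fibre action as a single action of $K=\R\times G$, and has four steps.
\begin{enumerate}
\item Averaging $F$ over symbolic pasts gives a bounded function $h_F$ with a mean value property. It suffices to show that $h_F$ decays (\S\ref{ss:h}).
\item By Pythagoras' theorem the increments of $h_F$ are square summable. Hence, before time $t$, there is a long window on which they are polynomially small (\S\ref{ss:gain}, Step 1).
\item On that window $h_F$ is almost invariant under the Brin group and under the periods, so it is almost constant. A maximum principle then gains a factor $t^{-\theta}$, for some fixed $\theta>0$ (\S\ref{ss:loops} and \S\ref{ss:gain}).
\item Derivatives of $h_F$ along $K$ are functions of the same kind. So the gain can be repeated, once for each derivative of $F$ (\S\ref{ss:proof}).
\end{enumerate}
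Because of the last step, the value of $\theta$ does not matter, and all the other estimates can be crude.

The ingredients have precedents. Steps 2 and 3 are a quantitative form of the martingale proof of the Choquet--Deny lemma, which Kesten used for his renewal theorem \cite{Kes74} (see also \cite{Men}), combined with the accessibility argument of Brin and Pesin \cite{BP74,Bri75}. Reading holonomies from returns to one periodic orbit is a device from Liv\v sic theory \cite{Par99}. Step 4 is modelled on the way polynomial decay of an operator semigroup improves with the smoothness of the data \cite{BEPS}. Lemma \ref{lem:LY} is a Lasota--Yorke inequality, and the group-theoretic lemmas of \S\ref{sec:prelim} are versions of results in \cite[Appendix A]{Dol02}. What we believe to be new is the use of these ideas to prove rapid mixing.

In \S\ref{sec:prelim} we discuss Diophantine conditions, and in \S\ref{sec:flows} hyperbolic flows and the Brin group. In \S\ref{sec:main} we state a general criterion, Theorem \ref{thm:main}, and deduce Theorems \ref{thm:ss} and \ref{thm:dio} from it. The symbolic model is the subject of \S\ref{sec:symb}, and the criterion is proved in \S\ref{sec:proof}. From hyperbolic dynamics we quote only classical structure theory. No result on rates of mixing is used.

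\section{Preliminaries}\label{sec:prelim}

Give $G$ a bi-invariant Riemannian metric and $K=\R\times G$ the product metric, and write $|k|=d(k,e)$. We call $u$ the \emph{time} of $(u,g)\in K$, and identify $G$ with $\{0\}\times G$. The letter $C$ denotes a constant that may change from line to line.

\subsection{Polynomially dense subgroups}

\begin{Definition}\label{def:pd}
Let $L$ be $\R$, $G$ or $K$. A subgroup of $L$ is \emph{polynomially dense} if it contains a finite set $\Gamma=\Gamma^{-1}$ with the following property, for some $A\ge1$. For each $\eta\in(0,1)$, every element of the unit ball of $L$ is within $\eta$ of a product of at most $A\eta^{-A}$ elements of $\Gamma$.
\end{Definition}

This property is invariant under conjugation. When $L=G$ the unit ball may be replaced by the whole group, at the cost of increasing $A$.

Recall that $\alpha\in\R$ is \emph{Diophantine} if $|i\alpha-j|\ge\delta i^{-\beta}$ for some $\delta,\beta>0$ and all integers $i\ge1$ and $j$.

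\begin{Lemma}\label{lem:R}
If $\omega_1/\omega_2$ is Diophantine, then $\Z\omega_1+\Z\omega_2$ is polynomially dense in $\R$.
\end{Lemma}

\begin{proof}
Dirichlet's theorem gives $i\ge 1$ and $j$ of size $O(\eta^{-1})$ with $|i\omega_1-j\omega_2|\le\eta$. By hypothesis this number is at least $C^{-1}\eta^\beta$. So $O(\eta^{-\beta})$ of its multiples are $\eta$-dense in $[-1,1]$.
\end{proof}

The next proof uses the commutator idea of Solovay and Kitaev \cite{DN06}; compare \cite[Theorem A.3]{Dol02}.

\begin{Lemma}\label{lem:ss}
If $G$ is semi-simple, then every dense subgroup $H\subset G$ is polynomially dense.
\end{Lemma}

\begin{proof}
Let $m=\dim G$, and let $B$ be an open ball about $e$ on which $\|\Ad(a)-1\|\le1/(2m)$. The Lie algebra $\mathfrak g$ has trivial centre, so the maps $\Ad(a)$ with $a\in H\cap B$ have no common fixed vector other than $0$. Choosing them one at a time, we find $a_1,\dots,a_m\in H\cap B$ with the same property. As the $\Ad(a_i)$ are orthogonal, the images of the $\Ad(a_i)-1$ span $\mathfrak g$. Therefore
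$$\Psi(g_1,\dots,g_m)=\prod_{i=1}^m a_ig_ia_i^{-1}g_i^{-1}$$
is a submersion at $(e,\dots,e)$, and its image contains a neighbourhood of $e$. By density and compactness, $G=\Sigma\cdot\Psi(G^m)$ for some finite $\Sigma\subset H$.

The derivative of $g\mapsto a_iga_i^{-1}g^{-1}$ has norm $\|\Ad(a_i)-1\|$ at every point. Thus moving each $g_i$ by at most $\eta$ moves $\Psi$ by at most $\eta/2$. Let $\Gamma$ consist of $\Sigma$, the $a_i$ and their inverses. If the words in $\Gamma$ of length at most $N$ are $\eta$-dense in $G$, then those of length at most $1+m(2N+2)$ are $\eta/2$-dense. Starting from the empty word, we see that words of length at most $(2m+2)^j$ are $2^{-j}\operatorname{diam}G$-dense.
\end{proof}

\subsection{Diophantine subsets}

This subsection is needed only to translate the hypothesis of Theorem \ref{thm:dio}.

\begin{Definition}[\cite{Dol02,PZ}]
A set $\Gamma\subset G$ is \emph{Diophantine} if there are $\delta,\beta>0$ with the following property. For each non-trivial irreducible unitary representation $\pi$, with highest weight $\lambda_\pi$, and each vector $\xi$ in its space, some $\gamma\in\Gamma$ satisfies $\|\xi-\pi(\gamma)\xi\|\ge\delta|\lambda_\pi|^{-\beta}\|\xi\|$.
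\end{Definition}

\begin{Lemma}\label{lem:dio}
A subgroup of $G$ containing a finite Diophantine set $\Gamma$ is polynomially dense.
\end{Lemma}

\begin{proof}
We may assume $\Gamma=\Gamma^{-1}$. Split $L^2(G)$ into orthogonal irreducible subspaces for left translation. On a copy of $\pi$ the Laplacian is a scalar not less than $|\lambda_\pi|^2$. Treating the cases $|\lambda_\pi|\le B$ and $|\lambda_\pi|>B$ separately, we obtain, for Lipschitz $v$ and any $B>0$,
\begin{equation}\label{eq:PW}
\Big\|v-\int v\Big\|_2^2\le\delta^{-2}B^{2\beta}\sum_{\gamma\in\Gamma}\|v(\gamma\,\cdot)-v\|_2^2+B^{-2}\|\nabla v\|_2^2 .
\end{equation}
Suppose that $g_0\in G$ is at distance more than $\eta$ from every word of length at most $N$. Put
$$v(g)=\min\Big\{1,\ \inf_w\big(\operatorname{length}(w)/N+d(g,w)/\eta\big)\Big\},$$
where $w$ runs over all words in $\Gamma$. Then $v$ is $\eta^{-1}$-Lipschitz and $|v(\gamma g)-v(g)|\le1/N$ for $\gamma\in\Gamma$. Also $v(e)=0$ and $v(g_0)=1$, so the left side of \eqref{eq:PW} is at least $C^{-1}\eta^m$, where $m=\dim G$. Taking for $B$ a large multiple of $\eta^{-1-m/2}$, we find that $N$ is bounded by a constant times a fixed power of $\eta^{-1}$.
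\end{proof}

\section{Hyperbolic flows and compact group extensions}\label{sec:flows}

\subsection{Stable and unstable manifolds}

As in \cite{PZ}, $M$ is compact and $\Lambda$ is a basic set. That is, $\Lambda$ is a locally maximal transitive hyperbolic set without fixed points, in which closed orbits are dense, and which is not a single orbit.

The group $K$ acts on $\hL$ on the right by $z(u,g)=f_u(z)g$, and this action preserves $\hmu$. Fix a $G$-invariant Riemannian metric on $\hM$. Note that $d(zk,z)\le C|k|$.

For $z\in\hL$, let $W^s(z)$ be the set of $w\in\hL$ with $d(f_tw,f_tz)\to0$ as $t\to+\infty$. Define $W^u(z)$ in the same way with $t\to-\infty$. These sets are permuted by $K$, and they project bijectively to the strong stable and unstable sets of $g_t$ in $\Lambda$. We use two standard facts \cite{BP74,Bri75,FH19}.
\begin{itemize}
\item[(H1)] The convergence in these definitions is exponentially fast.
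\item[(H2)] If $z,z'\in\hL$ are close enough, there are $k\in K$ with $|k|\le Cd(z,z')$ and $w\in W^u(z)\cap W^s(z'k)$ such that, for all $t\ge0$,
$$d(f_{-t}w,f_{-t}z)\le Cd(z,z')\quad\text{and}\quad d(f_tw,f_tz')\le Cd(z,z').$$
\end{itemize}
The second is the local product structure. It is usually stated with $f_t(z'k)$ in the last inequality, but this point is within $C|k|$ of $f_tz'$.

\subsection{The Brin group}

A \emph{u-s path} is a finite sequence $z_0,\dots,z_l$ in $\hL$ with $z_{i+1}\in W^s(z_i)\cup W^u(z_i)$. We write $z\sim z'$ if such a path joins $z$ to $z'$. This equivalence relation is preserved by $K$.

\begin{Definition}
The \emph{extended Brin group} at $z$ is $\tH(z)=\{k\in K:zk\sim z\}$. The \emph{Brin group} is $H(z)=\tH(z)\cap G$.
\end{Definition}

Thus $H(z)$ consists of the twists acquired by lifting closed u-s paths of $g_t$, which is the definition in \cite{PZ}. By (H2) the $K$-saturation of each equivalence class is open. Since $\hL$ is connected, there is only one such saturation. We have $\tH(z)=\tH(z')$ when $z\sim z'$, and $\tH(zk)=k^{-1}\tH(z)k$. So the groups $\tH(z)$ are all conjugate, as are the groups $H(z)$, and we omit the base point.

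\begin{Lemma}\label{lem:base}
Suppose that {\rm(B1)} or {\rm(B2)} holds and that $H$ is polynomially dense in $G$. Then $\tH$ is polynomially dense in $K$.
\end{Lemma}

\begin{proof}
The times of the elements of $\tH$ form a subgroup $T\subset\R$ which does not depend on the base point. If $\varrho(z)$ has period $\ell$, then $z(\ell,g)=z$ for some $g$, so $\ell\in T$. Under (B1), therefore, $T$ contains two numbers with Diophantine ratio.

Assume (B2). For $x\in M$ and nearby points $x_1$ and $x_2$ on its strong unstable and strong stable manifolds, there is a unique small $\Delta$ such that the local strong stable manifold of $x_1$ meets the local strong unstable manifold of $g_\Delta x_2$. This gives a u-s path from $x$ to $g_\Delta x$, and lifting it shows that $\Delta\in T$. Now $\Delta$ is continuous in $(x_1,x_2)$ and vanishes at $(x,x)$. For some $x$ it is not identically zero, since otherwise $E^s\oplus E^u$ would be integrable \cite{Pla72}. Hence $T$ contains an interval, and $T=\R$.

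In both cases $T$ is polynomially dense by Lemma \ref{lem:R}. To approximate $(u,g)$, first choose a word in $\tH$ whose time is close to $u$, and then correct its second coordinate by a word in $H$.
\end{proof}

\section{Statements of the main results}\label{sec:main}

The following is the mixing theorem of \cite{PZ} in its general form.

\begin{Theorem}[\cite{PZ}, Theorem 3]\label{thm:dio}
Suppose that $g_t$ satisfies one of {\rm(B1)--(B3)}. If $H$ contains a finite Diophantine set, then $f_t$ is rapidly mixing with respect to $\hmu$.
\end{Theorem}

Both theorems come from one criterion.

\begin{Theorem}\label{thm:main}
\begin{enumerate}
\item[\rm(i)] If $\tH$ is polynomially dense in $K$, then there are $\theta>0$ and constants $C_n$ such that
$$|\rho_{E,F}(t)|\le C_n\|E\|_{C^1}\|F\|_{C^n}\,t^{-n\theta}$$
for all $n\ge1$, $E\in C^1(\hM)$, $F\in C^n(\hM)$ and $t>0$.
\item[\rm(ii)] If $H$ is polynomially dense in $G$, then the same estimate holds for those $F$ that have mean zero on every fibre over $\Lambda$.
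\end{enumerate}
\end{Theorem}

\begin{proof}[\textbf{Proof of Theorems \ref{thm:ss} and \ref{thm:dio} assuming Theorem \ref{thm:main}}]
By Lemma \ref{lem:ss} or Lemma \ref{lem:dio}, $H$ is polynomially dense in $G$. Under (B1) or (B2), Lemma \ref{lem:base} and part (i) give the result. Under (B3), write $F=F_0+F_1$, where $F_1$ is the fibre average of $F$. Part (ii) applies to $\rho_{E,F_0}$, while $\rho_{E,F_1}$ is the correlation function for $g_t$ of the fibre averages of $E$ and $F$.
\end{proof}

\section{The symbolic model}\label{sec:symb}

\subsection{Markov coding}

Let $\sigma:X\to X$ be a two-sided subshift of finite type, and let $X^+$ be its one-sided version. We write $x^+\in X^+$ for the future of $x\in X$, and regard functions on $X^+$ also as functions on $X$. Both spaces carry the metric $d(x,y)=\lambda^{\min\{|i|\,:\,x_i\ne y_i\}}$.

The classical theory \cite{Bow73,Rat73,BR75,PP90} provides an irreducible $X$, a number $\lambda\in(0,1)$ and Lipschitz maps
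$$\iota:X\to\hL,\qquad c=(r,\Theta):X^+\to K,\qquad\varphi:X^+\to\R,$$
with $r>0$ and $\sum_{\sigma y=x}e^{\varphi(y)}=1$, which have the following properties.
\begin{itemize}
\item[(S1)] We have $\iota(\sigma x)=\iota(x)c(x)$. Every point of $\hL$ has the form $\iota(x)(u,g)$ with $0\le u<r(x)$.
\item[(S2)] There is $\delta>0$ such that $d(f_t\iota(x),f_t\iota(y))\le Ce^{-\delta t}$ whenever $x^+=y^+$ and $t\ge0$.
\item[(S3)] If $\nu$ is the Gibbs measure of $\varphi$, then for every continuous $\psi$,
$$\int\psi\,d\hmu=\frac1{\int r\,d\nu}\int_X\int_0^{r(x)}\!\!\int_G\psi\big(\iota(x)(u,g)\big)\,dg\,du\,d\nu(x).$$
\item[(S4)] Let $X_r$ be the suspension of $X$ under $r$, and let $\Pi(x,u)=g_u\varrho(\iota(x))$ be its factor map onto $\Lambda$. There is a periodic point $q\in X$ such that $\Pi(q,0)$ has no preimage other than $(q,0)$.
\end{itemize}
This is the usual coding by a Markov section whose rectangles are unions of local strong stable sets. The map $\iota$ is obtained by lifting one unstable slice of each rectangle to $\hL$ and extending the lift along $W^s$. For (S4), recall that $\Pi$ is one-to-one over orbits that avoid the stable and unstable boundaries of the partition. These boundaries are closed and nowhere dense, and are invariant under the forward and the backward flow respectively. So a closed orbit through any point outside both will do.

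We put $R=\max r$ and $p=\iota(q)$, and from now on we base $\tH$ and $H$ at $p$. For $m\ge0$ let $c_m(x)=c(x)c(\sigma x)\cdots c(\sigma^{m-1}x)$ and $c_{-m}(x)=c_m(\sigma^{-m}x)^{-1}$. Then $\iota(\sigma^mx)=\iota(x)c_m(x)$ for all $m\in\Z$.

Near $p$ the coding has a H\"older inverse.

\begin{Lemma}\label{lem:inv}
There is $\alpha>0$ with the following property. If $\eta$ is small, $x\in X$, $a\in K$ and $d(\iota(x)a,p)\le\eta$, then for some $m\in\Z$,
$$d(\sigma^mx,q)\le C\eta^\alpha\quad\text{and}\quad d(c_m(x),a)\le C\eta^\alpha.$$
\end{Lemma}

\begin{proof}
Let $u$ be the time of $a$, and let $\xi\in X_r$ be the point represented by $(x,u)$. The orbits of $\Pi\xi$ and $\Pi(q,0)$ stay $\eta^{1/2}$-close for times $|t|\le C^{-1}\log(1/\eta)$. By (S4) and compactness, if $\eta$ is small, then $\xi$ lies in any prescribed neighbourhood of $(q,0)$. For the same reason its orbit stays, for these times, in any prescribed neighbourhood of the orbit of $(q,0)$.

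Let $P$ be the period of $q$. After replacing $(x,a)$ by a suitable $(\sigma^mx,c_m(x)^{-1}a)$, we may thus assume that $u$ is small, that $x_i=q_i$ for $|i|\le P$, and that each block $x_{j-P}\cdots x_{j+P}$ with $|j|\le C^{-1}\log(1/\eta)$ occurs in $q$. Then $x$ is $P$-periodic on this range and agrees there with $q$. Hence $d(x,q)\le C\eta^\alpha$ for some $\alpha\in(0,1]$, and so $d(\iota(x)a,\iota(x))\le C\eta^\alpha$. Since $u$ is small, $g_t$ has no fixed points and $G$ acts freely, this forces $|a|\le C\eta^\alpha$.
\end{proof}

\subsection{Relating the Brin group to the symbolic model}\label{ss:loops}

A u-s path need not lift to the shift, since it may cross the boundaries of the rectangles. We therefore replace it by a bounded number of orbit segments that start and end near $p$.

\begin{Proposition}\label{prop:loops}
For each $\gamma\in\tH$ there is $C$ such that, for all small $\eps>0$, $\gamma$ is within $C\eps$ of a product of at most $C$ elements $c_m(x)$, each satisfying
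$$|m|\le C\log(1/\eps),\qquad d(x,q)\le C\eps,\qquad d(\sigma^mx,q)\le C\eps .$$
\end{Proposition}

\begin{proof}
Let $\eta=\eps^{1/\alpha}$. Implied constants below do not depend on $\eta$. Write $z\xrightarrow{a}z'$ if the time of $a\in K$ is non-negative and $O(\log(1/\eta))$, and some $y\in\hL$ satisfies $d(y,z)=O(\eta)$ and $d(ya,z')=O(\eta)$. We need two properties of these arrows.

\emph{Any $z$ can be joined to any $z'$.} Write $z=\iota(x)b$ and $z'=\iota(x')b'$, with $b$ and $b'$ bounded. By irreducibility there are $x''\in X$ and $m\asymp\log(1/\eta)$ with $d(x'',x)\le\eta$ and $d(\sigma^mx'',x')\le\eta$. Take $y=\iota(x'')b$ and $a=b^{-1}c_m(x'')b'$.

\emph{If $z\xrightarrow{a}z'\xrightarrow{b}z''$, then $z\xrightarrow{ab}z''$.} Let $y_1$ and $y_2$ realize the two arrows, and let $w$ be given by (H2) for the points $y_1a$ and $y_2$. Then $wa^{-1}$ is $O(\eta)$-close to $y_1$, and $wb$ is $O(\eta)$-close to $y_2b$. So $y=wa^{-1}$ realizes the composite.

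Call $\kappa$ a \emph{return} if $p\xrightarrow{\kappa}p$. We claim that $\gamma$ is a product of boundedly many returns and inverses of returns. Replacing $\gamma$ by $\gamma^{-1}$ if necessary, assume that its time is non-negative. Fix a u-s path $p=z_0,\dots,z_l=p\gamma$. By (H1) there is $\tau=(T,e)$, with $0\le T=O(\log(1/\eta))$, such that $d(z_i\tau,z_{i+1}\tau)\le\eta$ for each stable step and $d(z_i\tau^{-1},z_{i+1}\tau^{-1})\le\eta$ for each unstable step.

Put $a_l=\gamma$, so that $p\xrightarrow{a_l}z_l$. Given $p\xrightarrow{a_{i+1}}z_{i+1}$, we find $p\xrightarrow{a_i}z_i$ and $b_i\in K$ such that $a_{i+1}b_i$ and $a_ib_i$ are both returns.
\begin{itemize}
\item For a stable step, choose $z_i\tau\xrightarrow{b}p$ and put $b_i=\tau b$. Then $z_i\xrightarrow{b_i}p$ and $z_{i+1}\xrightarrow{b_i}p$. Take any $p\xrightarrow{a_i}z_i$.
\item For an unstable step, choose $p\xrightarrow{a}z_i\tau^{-1}$ and put $a_i=a\tau$. Then $p\xrightarrow{a_i}z_i$ and $p\xrightarrow{a_i}z_{i+1}$. Take any $z_{i+1}\xrightarrow{b_i}p$.
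\end{itemize}
Since $a_{i+1}=(a_{i+1}b_i)(a_ib_i)^{-1}a_i$ and $a_0$ is a return, the claim follows. Only boundedly many arrows were composed, so the implied constants stay bounded.

Finally, let $\kappa$ be a return realized by $y$. By Lemma \ref{lem:inv} we can write $y=\iota(x)a$ with $d(x,q)\le C\eps$ and $|a|\le C\eps$. The same lemma, applied to $\iota(x)a\kappa$, gives $m$ with $d(\sigma^mx,q)\le C\eps$ and $d(c_m(x),\kappa)\le C\eps$. Comparing times shows that $|m|\le C\log(1/\eps)$. Inverses are covered too, because $c_m(x)^{-1}=c_{-m}(\sigma^mx)$. As the metric on $K$ is bi-invariant, the errors in the factors add up to at most $C\eps$.
\end{proof}

\section{Proof of rapid mixing}\label{sec:proof}

We prove the two parts of Theorem \ref{thm:main} together. Call a real function $F$ on $\hM$ \emph{admissible} if $\int F\,d\hmu=0$ in case (i), and if it has mean zero on each fibre over $\Lambda$ in case (ii). It suffices to treat real $E$ and admissible $F$. Constants in this section never depend on $E$, $F$ or $t$.

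\subsection{Averaging over the past}\label{ss:h}

For $x\in X^+$, let $\nu_x$ be the conditional measure of $\nu$ on the sequences with future $x$. Under $\nu_x$, the past ends with an allowed word $w$ of length $n$ with probability $\exp\sum_{i<n}\varphi(\sigma^i(wx))$. Define
$$h_F(x,k)=\int F\big(\iota(y)k\big)\,d\nu_x(y),\qquad x\in X^+,\ k\in K.$$
We have $\nu_x=\sum_{\sigma y=x}e^{\varphi(y)}\sigma_*\nu_y$. Together with (S1), this gives the mean value property
\begin{equation}\label{eq:mv}
h_F(x,k)=\sum_{\sigma y=x}e^{\varphi(y)}h_F\big(y,c(y)k\big).
\end{equation}
For $t\in\R$ let
$$K_t=(-\infty,-t]\times G\quad\text{and}\quad S_F(t)=\sup_{X^+\times K_t}|h_F|.$$
The function $S_F$ is non-increasing and is bounded by $\|F\|_\infty$.

By \eqref{eq:mv}, each value of $h_F$ is an average of values at times that are later by between $\min r$ and $R$. Induction in steps of $\min r$ gives the maximum principle
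\begin{equation}\label{eq:max}
S_F(-u_0)\le\sup\big\{|h_F(x,k)|:x\in X^+,\ k\in[u_0,u_0+R]\times G\big\},\qquad u_0\in\R.
\end{equation}

\begin{Lemma}\label{lem:corr}
For admissible $F$ and $t\ge0$,
$$|\rho_{E,F}(2t)|\le\|E\|_\infty S_F(t-R)+Ce^{-\delta t}\|E\|_{C^1}\|F\|_\infty .$$
\end{Lemma}

\begin{proof}
By invariance and (S3), $\rho_{E,F}(2t)$ is the average over $(y,u,g)$ of
$$E\big(\iota(y)(u+t,g)\big)\,F\big(\iota(y)(u-t,g)\big).$$
In the first factor, replace the past of $y$ by one that depends only on $y_0$. By (S2) this changes that factor by at most $Ce^{-\delta t}\|E\|_{C^1}$. Now integrate over the past. The second factor becomes $h_F(y^+,(u-t,g))$, and $u\le R$.
\end{proof}

\subsection{A Lasota--Yorke inequality}

Let $Z_1,Z_2,\dots$ be an orthonormal basis of the Lie algebra of $K$. We view its elements as smooth vector fields on $\hM$, so that $Z_jF(z)=\frac d{ds}F(z\exp sZ_j)|_{s=0}$ on $\hL$. If $F$ is admissible, then so is $Z_jF$, by the invariance of $\hmu$ and of Haar measure. Moreover
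$$\frac d{ds}h_F(x,k\exp sZ_j)\Big|_{s=0}=h_{Z_jF}(x,k).$$
Consequently
$$b_F(t)=S_F(t)+\sum_jS_{Z_jF}(t)$$
bounds both $|h_F|$ and its Lipschitz constant in $k$ on $X^+\times K_t$. The next lemma shows that it also controls the dependence on $x$. We write $\|h_F\|_t$ for the supremum norm plus the Lipschitz constant of $h_F$ on $X^+\times K_t$.

\begin{Lemma}\label{lem:LY}
For $F\in C^1(\hM)$ and $t\ge0$,
$$\|h_F\|_t\le Cb_F(t/2)+C\lambda^{t/2R}\|F\|_{C^1}.$$
\end{Lemma}

\begin{proof}
Let $\ell(t)$ be the supremum over $g\in G$ of the Lipschitz constant of $h_F(\cdot,(-t,g))$. If $x_0\ne x_0'$, then $d(x,x')=1$ and the bound $2S_F(t)$ suffices. So consider $x$ and $x'$ with $x_0=x_0'$.

The laws of the past under $\nu_x$ and $\nu_{x'}$ have relative density $1+O(d(x,x'))$, because $\varphi$ is Lipschitz. Since $\iota$ is Lipschitz as well, $\ell(t)\le C\|F\|_{C^1}$ for $0\le t\le R$.

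For $t>R$ we use \eqref{eq:mv}. The preimages of $x$ and $x'$ come in pairs $y,y'$ with $d(y,y')=\lambda d(x,x')$. In each term, change $y$ to $y'$ first in $\varphi$, then in $c$, and then in the first argument of $h_F$. This gives
$$\ell(t)\le Cb_F(t-R)+\lambda\sup\{\ell(s):t-R\le s\le t-\min r\}.$$
Induction in steps of $\min r$ now shows that $\ell(t)$ is at most the non-increasing function
$$C\sum_{j\ge1}\lambda^{j-1}b_F(t-jR)+C\lambda^{t/R}\|F\|_{C^1}.$$
To finish, use $b_F(t-jR)\le b_F(t/2)$ for $j\le t/2R$, and $b_F\le C\|F\|_{C^1}$ for the other $j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}

The hypothesis on the Brin group enters only through the following estimate, which is proved in \S\ref{ss:gain}.

\begin{Proposition}\label{prop:gain}
There is $\theta>0$ such that, for all admissible $F\in C^1(\hM)$ and $t\ge1$,
$$S_F(2t)\le Ct^{-\theta}\|h_F\|_t .$$
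\end{Proposition}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:gain}}]
We show by induction on $n$ that
\begin{equation}\label{eq:ind}
S_F(t)\le C_n\|F\|_{C^n}t^{-n\theta}\quad\text{for all admissible }F\in C^n(\hM)\text{ and }t>0.
\end{equation}
This is trivial for $n=0$, and also for bounded $t$. Suppose that it holds for $n$, and let $F\in C^{n+1}(\hM)$ be admissible. Applying \eqref{eq:ind} to $F$ and to each $Z_jF$ gives
$$b_F(t/2)\le C\|F\|_{C^{n+1}}t^{-n\theta}.$$
By Lemma \ref{lem:LY}, $\|h_F\|_t$ satisfies the same bound. Proposition \ref{prop:gain} then gives $S_F(2t)\le C\|F\|_{C^{n+1}}t^{-(n+1)\theta}$, which completes the induction. The theorem follows from \eqref{eq:ind} and Lemma \ref{lem:corr}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gain}}\label{ss:gain}

Write $h=h_F$. We may assume that $\|h\|_t=1$ and that $t$ is large.

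\medskip\noindent\emph{Step 1: a window with small increments.} Let
$$D(x,k)=h(x,c(x)k)-h(\sigma x,k).$$
For fixed $k$, \eqref{eq:mv} says that $h(\sigma x,k)$ is the conditional expectation of $h(x,c(x)k)$ given $\sigma x\in X^+$. By Pythagoras' theorem and the invariance of $\nu$,
$$\int D(x,k)^2\,d\nu(x)=\int h(x,c(x)k)^2\,d\nu(x)-\int h(x,k)^2\,d\nu(x).$$
Integrate this over $k\in[-2t,-t-R]\times G$. Left translation by $c(x)$ preserves Haar measure on $K$ and shifts this slab by $r(x)\le R$. So the two terms on the right cancel except at the ends of the slab, and the result is at most $R$. By the pigeonhole principle there is an interval $I\subset[-2t,-t-R]$ of length $\sqrt t$ with
$$\int_{X^+\times I\times G}D^2\le2R\,t^{-1/2}.$$

The function $D$ is bounded by $2$ and is $C$-Lipschitz on $X^+\times I\times G$. Cylinders of length $n$ have measure at least $e^{-Cn}$, so for some $\beta\ge1$ the balls of radius $s\le1$ in this space have measure at least $C^{-1}s^\beta$. Considering a ball about a point where $|D|$ is largest, we get $(\max|D|)^{2+\beta}\le Ct^{-1/2}$. That is,
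$$|D|\le C\eps\ \text{ on }X^+\times I\times G,\qquad\text{where }\eps=t^{-1/(2\beta+4)}.$$

Let $u_0$ be the midpoint of $I$. Every element of $K$ at which we evaluate $h$ from now on has time $u_0+O(\eps^{-1})$. Since $\eps^{-1}\le t^{1/6}$, all these times lie in $I$. Summing $D$ along an orbit gives
\begin{equation}\label{eq:orbit}
|h(x,c_m(x)k)-h(\sigma^mx,k)|\le C|m|\eps\qquad\text{for }x\in X,\ |m|=O(\log(1/\eps)).
\end{equation}
Here the case $m<0$ follows from the case $m>0$, applied to $(\sigma^mx,c_m(x)k)$.

\medskip\noindent\emph{Step 2: almost invariance under the Brin group.} Let $v(k)=h(q,k)$. Let $\Gamma$ and $A$ be given by Definition \ref{def:pd}, for $\tH$ in case (i) and for $H$ in case (ii). Apply Proposition \ref{prop:loops} to each $\gamma\in\Gamma$. For each factor $c_m(x)$ that it provides, both $x$ and $\sigma^mx$ are $C\eps$-close to $q$. So \eqref{eq:orbit} and the Lipschitz bound give
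$$|v(c_m(x)k)-v(k)|\le C\eps\log(1/\eps).$$
There are boundedly many factors, and their product is $C\eps$-close to $\gamma$. Hence
\begin{equation}\label{eq:gamma}
|v(\gamma k)-v(k)|\le C\eps^{1/2}\qquad\text{for }\gamma\in\Gamma .
\end{equation}

\medskip\noindent\emph{Step 3: $v$ is almost constant.} Put $\eta=\eps^{1/(2A+2)}$. Let $\kappa$ be in the unit ball of $K$ in case (i), or of $G$ in case (ii). Then $\kappa$ is within $\eta$ of a word in $\Gamma$ of length at most $A\eta^{-A}\le A\eps^{-1/2}$. By \eqref{eq:gamma},
$$|v(\kappa k)-v(k)|\le\eta+C\eta^{-A}\eps^{1/2}\le C\eta .$$
We deduce that there is a number $v_0$ such that
\begin{equation}\label{eq:const}
|v(k)-v_0|\le C\eta^{1/2}\qquad\text{whenever $k$ has time }u_0+O(\log(1/\eps)).
\end{equation}
In case (i), take $v_0=v((u_0,e))$ and join $(u_0,e)$ to $k$ by $O(\log(1/\eta))$ unit steps. In case (ii), take $v_0=0$. Here $v$ has mean zero on each set $\{u\}\times G$, and its oscillation on that set is at most $C\eta$.

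\medskip\noindent\emph{Step 4: conclusion.} Let $x\in X^+$ and $k\in[u_0,u_0+R]\times G$. By irreducibility, $x=\sigma^my$ for some $y\in X^+$ with $d(y,q^+)\le\eps$ and $0\le m\le C\log(1/\eps)$. By \eqref{eq:orbit} and the Lipschitz bound, $h(x,k)$ is within $C\eps\log(1/\eps)$ of $v(c_m(y)k)$. So \eqref{eq:const} gives
$$|h-v_0|\le C\eta^{1/2}\quad\text{on }X^+\times[u_0,u_0+R]\times G .$$
By (S3), the average of $h(x,(u_0+u,g))$ over $x\in X^+$, $0\le u<r(x)$ and $g\in G$ is $\int F\circ f_{u_0}\,d\hmu=0$. Therefore $|v_0|\le C\eta^{1/2}$, and $|h|\le C\eta^{1/2}$ on the whole slab. Since $u_0\ge-2t$, the maximum principle \eqref{eq:max} yields
$$S_F(2t)\le S_F(-u_0)\le C\eta^{1/2}=Ct^{-\theta},\qquad\theta=\frac1{(2\beta+4)(4A+4)} .$$
This proves Proposition \ref{prop:gain}, and with it Theorems \ref{thm:ss}, \ref{thm:dio} and \ref{thm:main}. \qed

\end{document}
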